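# A short proof that random binary matroids contain every fixed binary minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Frieze and Pegden proved that the matroid of a random $n\times m$ binary matrix with $k$ ones per column contains any fixed binary matroid as a minor, provided $k$ and $m/n$ are large enough. We give a self-contained proof of about a page, using two union bounds and the Sauer–Shelah lemma. It works uniformly for $3\le k\le n-3$ and needs only $n+O(1)$ columns.

## 1. Introduction

Let $A_{n,m,k}$ be the $n\times m$ matrix over $\mathbb F_2$ whose columns are chosen independently and uniformly from the vectors of weight $k$, that is, with exactly $k$ ones. Let $\mathcal M_{n,m,k}$ be its column matroid. We write w.h.p. for "with probability tending to $1$ as $n\to\infty$".

### Previous results

Cooper, Frieze and Pegden [2, Theorem 1.1] proved the following.

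> For every binary matroid $M$ there are constants $k_M,L_M$ such that, if $k\ge k_M$ and $m\ge L_Mn$, then w.h.p. $\mathcal M_{n,m,k}$ contains $M$ as a minor.

Their proof builds a basis from two cores of random hypergraphs, estimates the weights of the rows of its inverse, and then exposes further columns.

The best known result is due to Gao and Nelson [7]. For every fixed $k\ge3$, they showed that fixed minors containing a circuit appear at the satisfiability threshold of random $k$-XORSAT. They also proved versions over all finite fields. Their proof uses that threshold, the size of the 2-core, two rounds of sprinkling, and a lemma on the rows of an inverse matrix. Their treatment of prime fields also uses the growth rate theorem [9].

### What is new

We give a short, elementary proof of the following statement.

**Theorem 1.** *For every binary matroid $M$ there is a constant $N=N(M)$ such that, if*
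$$3\le k\le n-3\qquad\text{and}\qquad m\ge n+N,$$
*then $\mathcal M_{n,m,k}$ contains $M$ as a minor with probability $1-O(n^{-1/2})$. The implied constant does not depend on $k$ or $m$.*

This gives the theorem of [2] with $k_M=3$ and any $L_M>1$. The matroid $M$ may have loops and parallel elements. The condition $k\ge3$ cannot be dropped, since $\mathcal M_{n,m,k}$ is graphic for $k\le2$.

For fixed $k$, the w.h.p. conclusion already follows from [7], so the main contribution is the proof. It uses no cores, rank estimates, sprinkling or matroid structure theory, and it assumes no result from the literature. The randomness of the matrix is used only to show that there are no short circuits. After that, any basis will do.

The uniformity in $k$ appears to be new. So does Corollary 6, which gives projective geometries of logarithmic rank as minors. We treat only the binary field.

### Sources of the ideas

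Lemma 2 is a first-moment bound of the kind that goes back to Gallager [6]. Lemma 3 is the Sauer–Shelah lemma [13, 14] in Pajor's form [11], with its standard proof. Its use for finding minors in dense binary matroids is well known. The sampling step in Lemma 4 is Dudley's packing argument [5].

Davies, Hatzel, Knauer, McCarty and Ueckerdt [3] applied packing bounds to fundamental circuits. Using the growth rate theorem as well, they found $M(K_t)$ or its dual as a minor in cosimple $\mathbb F_q$-representable matroids of large girth.

When the nullity is linear in the number of elements, Lemma 4 is the binary case of a theorem of Nelson and van Zwam [10] on asymptotically good codes. They derived it from the structure theorem announced by Geelen, Gerards and Whittle [8]. Here it is proved directly.

## 2. The proof

The *nullity* of a matroid is its number of elements minus its rank. Recall that if the columns of a matrix are written in coordinates with respect to a column basis $B$, then contracting $b\in B$ amounts to deleting column $b$ and row $b$.

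### There are no short circuits

**Lemma 2.** *Let $3\le k\le n-3$ and $\delta=10^{-6}$. With probability $1-O(n^{-1/2})$, uniformly in $k$, no nonempty set of at most $\delta n$ columns of $A_{n,2n,k}$ sums to zero.*

*Proof.* If $k\le n/2$, generate each column by starting from a uniformly random vector of weight $k-3$ and then, three times, flipping a uniformly random zero to a one. If $k>n/2$, start from weight $k+3$ and flip three ones to zeros instead. In both cases, given the past, the position of each flip is uniform on a set of at least $n/2$ coordinates.

Fix $s$ columns, where $1\le s\le\delta n$. Reveal their starting vectors, and then perform their $3s$ flips one at a time. Let $w$ be the weight of the current sum of the $s$ vectors. A flip lowers $w$ by one if it lands in the support of this sum, and raises $w$ by one otherwise. Call a flip *lucky* if it lowers $w$ from a value at most $3s$. Given the past, each flip is lucky with probability at most $6s/n<1$.

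If $w$ ends at $0$, then $w\le 3s$ throughout and at least half of the flips lower it. Hence at least $3s/2$ flips are lucky. There are at most $2^{3s}$ choices for the set of lucky flips, so the $s$ columns sum to zero with probability at most $8^s(6s/n)^{3s/2}$.

Now take a union bound, using $\binom{2n}{s}\le(2en/s)^s$ and $2e\cdot 8\cdot6^{3/2}<720$. The probability of failure is at most
$$
\sum_{1\le s\le\delta n}\binom{2n}{s}8^s\Big(\frac{6s}{n}\Big)^{3s/2}
\le\sum_{1\le s\le\delta n}\Big(720\sqrt{\frac sn}\,\Big)^{s}
\le\frac{720}{\sqrt n}\sum_{s\ge1}\sqrt s\,(0.72)^{s-1}
=O(n^{-1/2}).\qquad\square
$$

### Without short circuits, every minor appears

A family $\mathcal F$ of sets *shatters* a set $T$ if every subset of $T$ equals $X\cap T$ for some $X\in\mathcal F$.

**Lemma 3 (Sauer–Shelah).** *A nonempty family $\mathcal F$ of subsets of a finite set shatters at least $|\mathcal F|$ sets.*

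*Proof.* We use induction on $|\mathcal F|$. A family with one member shatters $\varnothing$. Otherwise, choose an element $x$ lying in some but not all members. Split $\mathcal F$ into the members $\mathcal F_0$ that avoid $x$ and the members $\mathcal F_1$ that contain $x$.

Neither part shatters a set containing $x$. A set $T$ shattered by either part is shattered by $\mathcal F$. If $T$ is shattered by both parts, then $\mathcal F$ also shatters $T\cup\{x\}$. So by induction $\mathcal F$ shatters at least $|\mathcal F_0|+|\mathcal F_1|$ sets. $\square$

**Lemma 4.** *For every binary matroid $M$ and every $\delta>0$ there is an $N$ such that the following holds for all $n\ge4/\delta$. If a binary matroid has rank at most $n$, nullity at least $N$, and no circuit of size at most $\delta n$, then it contains $M$ as a minor.*

*Proof.* Let $R$ be a binary matrix representing $M$. Append rows to $R$, if necessary, to obtain a matrix $R^+$ with distinct columns; appending an identity matrix always works. Let $t\ge1$ be the number of rows of $R^+$. Choose positive integers $h$ and $N$ with
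$$
\sum_{i<t}\binom hi<N<e^{\delta h/4}.\tag{1}
$$
For example, take $h$ large and $N=h^t$.

Represent the given matroid by a binary matrix. Fix a column basis $B$ and $N$ columns $a_1,\dots,a_N$ outside $B$. Each $a_i$ is the sum of a unique set $X_i\subseteq B$. For $i\ne j$, the columns $a_i$ and $a_j$, together with those in $X_i\triangle X_j$, sum to zero. Therefore
$$
|X_i\triangle X_j|>\delta n-2\ge\delta n/2\ge\delta|B|/2 .
$$

Draw $h$ elements of $B$ independently and uniformly, and let $S$ be the set of elements drawn. The probability that $S$ misses at least one of the sets $X_i\triangle X_j$ with $i\ne j$ is at most $N^2e^{-\delta h/2}$, which is less than $1$ by (1). So we can fix $S\subseteq B$ with $|S|\le h$ such that the $N$ sets $X_i\cap S$ are distinct.

By Lemma 3, these sets shatter at least $N$ subsets of $S$. By (1), fewer than $N$ subsets of $S$ have size less than $t$. Since subsets of shattered sets are shattered, the $X_i$ shatter a set $T\subseteq B$ of size exactly $t$.

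Write all columns in coordinates with respect to $B$, so that $a_i$ becomes the indicator vector of $X_i$. On the rows $T$, every vector of $\mathbb F_2^t$ occurs among $a_1,\dots,a_N$. The columns of $R^+$ are distinct, so $R^+$, and hence $R$, occurs as a submatrix of $[a_1\ \cdots\ a_N]$, up to the order of the columns.

Contract the elements of $B$ that do not index rows of this copy of $R$. Then delete all remaining elements except the columns of the copy. The resulting minor is represented by $R$, so it is isomorphic to $M$. $\square$

**Proof of Theorem 1.** Let $\delta=10^{-6}$, take $N$ from Lemma 4, and let $n\ge\max\{N,4/\delta\}$. The first $n+N$ columns of $A_{n,m,k}$ have rank at most $n$, and hence nullity at least $N$. As $n+N\le2n$, Lemma 2 shows that with probability $1-O(n^{-1/2})$ they contain no circuit of size at most $\delta n$. In that case Lemma 4 gives $M$ as a minor. $\square$

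*Remark.* By Lemma 2, the first $n+N$ columns are distinct with probability $1-O(n^{-1/2})$. Conditioning on this event shows that Theorem 1 also holds when the columns are sampled without replacement.

## 3. Two further consequences

This section is not needed for Theorem 1.

### The sharp threshold

Here we quote the $k$-XORSAT threshold theorem ([4, 12]; see also [1, Theorem 1.1]). For each fixed $k\ge3$ there is a constant $c_k>0$ with the following property. Fix $\varepsilon>0$, and let $y\in\mathbb F_2^m$ be uniform and independent of $A=A_{n,m,k}$. Then the system $A^{\mathsf T}x=y$ is w.h.p. solvable if $m\le(c_k-\varepsilon)n$, and w.h.p. unsolvable if $m\ge(c_k+\varepsilon)n$.

With this, our lemmas recover the binary case of the Gao–Nelson theorem.

**Corollary 5 (Gao and Nelson [7]).** *Fix $k\ge3$, $\varepsilon>0$, and a binary matroid $M$ that has a circuit. If $m\le(c_k-\varepsilon)n$, then w.h.p. $M$ is not a minor of $\mathcal M_{n,m,k}$. If $m\ge(c_k+\varepsilon)n$, then w.h.p. it is.*

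*Proof.* Let $\nu$ be the nullity of $\mathcal M_{n,m,k}$. Given $A$, the system is solvable with probability $2^{-\nu}$.

In the first case $\mathbb E\,2^{-\nu}\to1$, so w.h.p. $\nu=0$ and no minor has a circuit.

In the second case $\mathbb E\,2^{-\nu}\to0$, so w.h.p. $\nu\ge N(M)$. Apply Lemmas 2 and 4 if $m\le2n$, and Theorem 1 otherwise. $\square$

### Minors of growing size

Gao and Nelson [7, Section 1] list minors whose size grows with $n$ among the further questions about this model. A better choice of $h$ and $N$ in (1) determines the order of magnitude of the largest rank of a projective geometry minor when $m=2n$.

**Corollary 6.** *There is an absolute constant $c>0$ such that, for $3\le k\le n-3$ and $t=\lfloor c\log n\rfloor$, the matroid $\mathcal M_{n,2n,k}$ contains $\mathrm{PG}(t-1,2)$ as a minor with probability $1-O(n^{-1/2})$.*

*Proof.* Let $\delta=10^{-6}$, fix a positive integer $K$ with $3K<e^{\delta K/4}$, and put $c=1/\log(3K)$. For $M=\mathrm{PG}(t-1,2)$ we may take $R^+=R$, with $t$ rows, in the proof of Lemma 4.

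The standard bound $\sum_{i\le t}\binom hi\le(eh/t)^t$, valid for $h\ge t\ge1$, shows that $h=Kt$ and $N=(3K)^t$ satisfy (1). We have $N\le n$, and $\mathcal M_{n,2n,k}$ has nullity at least $n$. So Lemmas 2 and 4 apply. $\square$

This is best possible up to the value of $c$, because $\mathrm{PG}(t-1,2)$ has $2^t-1$ elements and $\mathcal M_{n,2n,k}$ has only $2n$.
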